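\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Per}{{\rm Per}(B)}
\newcommand{\cX}{{\cal X}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\ep}{\epsilon}
\newcommand{\rf}{\par\noindent\hangindent 12pt}
\begin{document}

\centerline{\bf MAXIMA OF POISSON MOVING SUMS:}
\centerline{\bf ROUGH SCANNING SETS AND VARYING LEVELS}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

\smallskip
We study the probability that the marks of a Poisson process in $\R^d$, summed over some translate of a set $B$, reach a high level. Chan (2009) found its asymptotics when $\partial B$ is piecewise smooth and the level is a fixed multiple of the rate. We obtain exact asymptotics whenever $\partial B$ has upper box dimension less than $d$, and show that Jordan measurability of $B$ is not enough for this result. We also determine exactly which bounded Borel sets obey Chan's formula: those whose perimeter is finite and equals the appropriate Minkowski contents. The formula is extended to varying levels. For marks bounded above, it holds whenever the probability is small. Its constant is evaluated up to factors depending only on $d$.

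\medskip
\noindent {\it Key words and phrases}. Change of measure, finite perimeter, large and moderate deviations, marked Poisson process, Minkowski content, scan statistics.

\bigskip
{\bf 1. Introduction}. For a Gaussian field that is locally self-similar, the method of Pickands (1969) and Qualls and Watanabe (1973) gives the tail of the maximum in terms of a limiting local field; see Piterbarg (1996). Chan and Lai (2006) carried the method over to asymptotically Gaussian fields. Lifshits (1994) took another route, relating the tail of a Gaussian supremum to its Laplace transform.

For moving sums of a Poisson process, or scan statistics, most precise results concern intervals, rectangles or cubes. See Loader (1991), Alm (1997), Kabluchko and Spodarev (2009) and Fang and Siegmund (2016). Approximations based on likelihood ratios are developed in Siegmund and Yakir (2000) and Zhang, Yakir, Xia and Siegmund (2016), and Janson (1986) treats the related coverage problem. The most general tail formula that we know of for a scanning set $B$ of fixed shape is Theorem 1 of Chan (2009). It assumes that $\partial B$ is a finite union of smooth pieces and that the level is a fixed multiple of the rate.

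Our aim is to remove both restrictions. When $\partial B$ is fractal there need not be a limiting local field, and we use a Laplace transform instead, in the spirit of Lifshits. When $B$ has finite perimeter a local field exists, but it does not always give the right constant, and we find the condition under which it does.

Section 2 sets up the notation and the local field. Theorem 1 in Section 3 gives the tail probability for rough scanning sets. It rests on a local estimate, Lemma 1, and its proof is completed in the Appendix. Theorem 2 in Section 4 extends Chan's formula to varying levels, using the entropy argument of Csisz\'ar (1984) and a volume formula of Kiderlen and Rataj (2018). Theorem 3 in Section 5 is the necessary and sufficient condition. We do not obtain a closed form for the constant for general $B$.

\bigskip
{\bf 2. Definitions, notation and the local field}. Let $B$ and $D$ be nonempty bounded Borel subsets of $\R^d$ with $|B|>0$, where $|\cdot|$ is volume. Write $A^r=\{t:{\rm dist}(t,A)<r\}$ and $J=[0,1)^d$. The letters $c$ and $C$ denote positive constants that may change from line to line. The suprema, unions and intersections below are universally measurable, and all measures are completed.

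Let $\{t_i\}$ be a Poisson process of rate $\lambda$ with i.i.d.\ marks $X_i$ of law $F$. Put $M(\theta)=Ee^{\theta X}$ and assume
$$0<EX^2<\infty,\qquad \theta^*:=\sup\{\theta:M(\theta)<\infty\}>0.$$
Let $N(A)$ be the number of points in $A$ and $S(A)$ the sum of their marks. With $B_v=v+B$ and $S_v=S(B_v)$, we compare
$$p=P\{\sup_{v\in D}S_v\ge x\}\quad\mbox{with}\quad q=P\{S_0\ge x\}.$$
The objects $F$, $B$, $D$ are fixed, and limits are taken along sequences of pairs $(\lambda,x)$ with $x=\lambda|B|M'(\theta)$ for some $\theta\in(0,\theta^*)$. Chan's setting is that of fixed $\theta$. We write $M,M',M''$ for the values at $\theta$.

If $F$ is arithmetic with span $\eta$, let $\cX=\eta\Z$ and $\chi=(1-e^{-\eta\theta})/\eta$. In this case we round $x$ up to $\cX$, keeping $\theta$; this changes neither $p$ nor $q$. Otherwise let $\cX=\R$ and $\chi=\theta$. Define
$$\begin{gathered}
\zeta=E(e^{\theta X/2}-1)^2,\qquad \kappa=\lambda\zeta,\qquad \ep=1/\kappa,\qquad \sigma^2=\lambda|B|M'',\\
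\Lambda=\theta x-\lambda|B|(M-1),\qquad R=-\Lambda-\log q\ge0 .
\end{gathered}$$
Thus $e^R$ is the factor by which Chernoff's bound overestimates $q$. We use two conditions on the levels.

\smallskip
(C1) $\kappa\to\infty$, and either $\theta\le\theta_1$ for some fixed $\theta_1<\theta^*$, or $X\equiv1$.

(C2) $\kappa\to\infty$ and $R=O(\log\kappa)$.

\smallskip\noindent
By Lemma A.1, (C1) implies (C2). For bounded $\theta$ as in (C1), $\kappa\to\infty$ means $(x-ES_0)/\sqrt\lambda\to\infty$, so all moderate deviations are included.

By passing to subsequences, we may assume in proofs that one of two cases holds. In {\it Case I}, $\theta$ is bounded away from $0$. Since $\zeta$ increases with $\theta$ and $\zeta\ge(\sqrt M-1)^2$, we then have $\lambda(1+M)=O(\kappa)$. In {\it Case II}, $\theta\to0$ and $\zeta\asymp\theta^2$.

Let $g_a(z)=\exp\{\theta z-\lambda a(M-1)\}$, $L(A)=g_{|A|}(S(A))$ and $L_v=L(B_v)$. Define $Q$ by $dQ=L_0\,dP$, and for $G\subset\R^d$ let
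$$f(G)=q^{-1}P\{\sup_{v\in G}S_v\ge x\},\qquad W(G)=E\sup_{v\in G}L_v .$$
Both set functions are monotone, subadditive and translation invariant. Put $\gamma(v)=|B\setminus B_v|$. Then $EL(A)=1$ and
$$E\sqrt{L(A)}=e^{-\kappa|A|/2},\quad E\sqrt{L_vL_w}=e^{-\kappa\gamma(v-w)},\quad E|L(A)-1|\le2\sqrt{\kappa|A|}, \leqno(2.1)$$
the last by the first and Cauchy--Schwarz. Since $\gamma$ is subadditive and equals $|B|$ for $\|v\|>{\rm diam}\,B$,
$$\gamma(v)\ge|B|\,\|v\|/({\rm diam}\,B+\|v\|). \leqno(2.2)$$

Our weakest condition on $B$ says that $\partial B$ has upper box dimension less than $d$.

\smallskip
(B0) For some $\alpha\in(0,1]$, $|(\partial B)^r|=O(r^\alpha)$ as $r\to0$.

\smallskip\noindent
The {\it shell} of $G$ is $\bigcup_{v\in G}B_v\setminus\bigcap_{v\in G}B_v$. If ${\rm diam}\,G\le r$, the shell lies in a translate of $(\partial B)^{2r}$, so under (B0) its volume is $O(r^\alpha)$.

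Suppose now that $B$ has finite perimeter $\Per$. Let $\Sigma$ be its surface area measure, the image of area on the reduced boundary under the outer normal $n$. It has mass $\Per$ and $\int n\,d\Sigma=0$. Theorem 1.1 of Kiderlen and Rataj (2018) states that for finite nonempty $U\subset\R^d$,
$$|B+\ep U|=|B|+\ep\int\max_{u\in U}\,(n\cdot u)\,\Sigma(dn)+o(\ep)\quad\mbox{as }\ep\to0. \leqno(2.3)$$
In particular $\gamma(\ep u)/\ep\to h(u):=\int(n\cdot u)^+d\Sigma$, the support function of the projection body $\Pi B$. Also $\gamma\le h$, and $h(u)\ge c\|u\|$ by (2.2). The conditions on outer and inner Minkowski content are, as $r\to0$,

\smallskip
(B$+$) $|B^r\setminus B|\le r\,\Per+o(r)$, \qquad (B$-$) $|(B^c)^r\cap B|\le r\,\Per+o(r)$.

\smallskip\noindent
The reverse inequalities always hold, by (2.3). So the two conditions together say that $|(\partial B)^r|\sim2r\,\Per$. This is true if $\partial B$ is a finite union of compact Lipschitz pieces of total area $\Per$; see Federer (1969), 3.2.39. It therefore covers piecewise smooth sets with an outer normal almost everywhere on the boundary.

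Let $\{(n_i,s_i,X_i)\}$ be a Poisson process with intensity $\Sigma(dn)\,ds\,F(dy)$ on $s>0$ and $\Sigma(dn)\,ds\,e^{\theta y}F(dy)$ on $s<0$. Chan's local field and its constant are
$$Y(u)=\sum_iX_i\big[{\bf 1}_{\{s_i<n_i\cdot u\}}-{\bf 1}_{\{s_i<0\}}\big],\qquad
H=\lim_{m\to\infty}m^{-d}E\exp\Big(\theta\sup_{u\in mJ}Y(u)\Big).$$

It is convenient to regard $Y$ as coming from a {\it flat model}. Replace $\R^d$ by the space of pairs $(n,s)$ with measure $\Sigma(dn)ds$, and replace $B_v$ by $\{(n,s):-\ell<s<n\cdot v\}$. For $\|v\|<\ell$ these sets have equal measure. The resulting function $W$ is denoted by $W^0$. It does not depend on large $\ell$, it is translation invariant, and $W^0(G)=E\exp(\theta\sup_{\lambda G}Y)$. The shell bound holds in this model with $\alpha=1$, and (2.1) holds with $h$ in place of $\gamma$. By subadditivity the limit $H$ exists, and
$$H_*:=H/\zeta^d=\lim_{m\to\infty}m^{-d}W^0(m\ep J)=\inf_{m\ge1}m^{-d}W^0(m\ep J). \leqno(2.4)$$

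\bigskip
{\bf 3. The tail probability for rough scanning sets}. Over a small cube all the windows share a large core. The sum over the core smooths the remainder, whose law therefore need not be identified.

\medskip
{\sc Lemma} 1. {\it Assume {\rm (B0)} and {\rm (C1)}. Then $f(G)\sim W(G)$, uniformly over nonempty Borel sets $G$ contained in a cube of side $\kappa^{-1/2}$.}

\medskip
{\sc Proof}. Let $B_*=\bigcap_{v\in G}B_v$, so that $a:=|B|-|B_*|=O(\kappa^{-\alpha/2})$. The variable $\Delta=\sup_{v\in G}S(B_v\setminus B_*)$ is independent of $S(B_*)$, and $W(G)=Eg_a(\Delta)\ge1$. With $\xi=(\Delta-\lambda aM')/\sigma$, Lemma A.1 gives
$$f(G)=E\big[g_a(\Delta)(e^{-\xi^2/2}+o(1))\big], \leqno(3.1)$$
where the $o(1)$ is uniform.

Take $s=\pm\sigma^{-1}\log^2\kappa$. Since $\sigma\min(\theta,1)\asymp\sqrt\kappa$, we have $s=o(\min(\theta,1))$. Hence $M''$ and $\zeta$ change by bounded factors between $\theta$ and $\theta+s$. Showing the tilt as a subscript,
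$$E[g_a(\Delta)e^{s\sigma\xi}]=W_{\theta+s}(G)\exp\{\lambda a[M(\theta+s)-M-sM']\}.$$
The exponent is $O(a\log^4\kappa)=o(1)$. Covering $G$ by cubes of side $\ep^{1/\alpha}$ and using Lemma A.2(i) gives $W_{\theta+s}(G)=O(\kappa^{d/\alpha})$. So for each $\delta>0$,
$$E[g_a(\Delta);|\xi|>\delta]\le C\kappa^{d/\alpha}e^{-\delta\log^2\kappa}\to0 .$$
The lemma now follows from (3.1). $\Box$

\medskip
{\sc Theorem} 1. {\it Assume {\rm (B0)} and {\rm (C1)}. Then}
$$p\sim q\,E\sup_{v\in D}L_v\sim\frac{e^{-\Lambda}}{\chi\sigma\sqrt{2\pi}}\,W(D). \leqno(3.2)$$

\medskip
{\sc Remarks}. No regularity of $D$ is needed. The proof uses only that the windows have equal volume, obey the shell bound, and satisfy $|B_v\setminus B_w|\ge c\|v-w\|$. So (3.2) holds for any jointly Borel family with these properties, indexed by a bounded Borel subset of a Euclidean space. The family may involve rotations or changes of shape.

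\medskip
{\sc Example} 1. Suppose in addition that $\gamma(v)\ge c\|v\|^\alpha$ for small $v$, with the $\alpha$ of (B0), and that $D$ has interior points. Then
$$p\asymp\kappa^{d/\alpha}q .$$
The upper bound on $W(D)$ is from Lemma A.2(i). For the lower bound, restrict $v$ to the lattice $\ell\ep^{1/\alpha}\Z^d$ with $\ell$ a large constant, and use (2.1) with the Bonferroni inequality
$$\max_ja_j\ge\sum_ja_j-\sum_{i<j}\sqrt{a_ia_j}\qquad(a_j\ge0). \leqno(3.3)$$

The Koch snowflake is an example, with $\alpha=2-\log4/\log3$. It has at least $cs^{\alpha-2}$ disjoint discs of radius $s$ centered on $\partial B$. Each contains a disc of radius $c_0s$ inside $B$ and another outside. Take $s=2\|v\|/c_0$ and consider the lattice generated by $v$ and its rotation through $60^\circ$. In each disc, one of boundedly many lattice vectors $w$ moves a disc of radius $c_0s/2$ from inside $B$ to outside. So some such $w$ has $\gamma(w)\ge cs^\alpha$, while $\gamma(w)\le C\gamma(v)$ by symmetry and subadditivity. For fixed $\theta$, the factor $\lambda^2$ of a smooth planar set thus becomes $\lambda^{2/\alpha}$, where $2/\alpha\approx2.71$.

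\medskip
{\sc Example} 2. Theorem 1 is false if (B0) is weakened to Jordan measurability. Let $X\equiv1$, $D=[-1,1]^d$, $\ell_n=2^{-6n}$ and $\lambda_n=\ell_n^{-8}$. Take disjoint open cubes $J_n$ of volume $\ell_n$ converging to a point. Let $J_n'$ be the concentric closed cube of half the volume. We construct finite unions of open cubes $A_n\subset J_n$ and put $B=\bigcup A_n$, which is Jordan measurable.

Given $A_1,\dots,A_{n-1}$, choose $\delta_n<\min\{1,{\rm dist}(J_n',J_n^c)\}$ so that all but volume $\ell_n/16$ of their union is farther than $\delta_n$ from its complement. Let $O$ be a dense open subset of $J_n$ with $|O|\le\ell_n/4$. A finite intersection of dense open sets is nonempty, so any $\lambda_n^2$ points of $J_n'$ lie in $v+O$ for some $\|v\|<\delta_n$. By compactness of $(J_n')^{\lambda_n^2}$, some finite union of cubes $A_n\subset O$ has the same property.

Let $\lambda=\lambda_n$. If $N(J_n')\le\lambda^2$, then $\sup_DS_v$ is at least the count in a fixed set of volume at least $|B|+\ell_n/8$. Hence $\log W_1(D)\ge c\lambda^{7/8}$ for large $n$. Now put $s=\lambda^{-1/4}$ and let $\theta\in\{s,2s,\dots,1\}$; these choices satisfy (C1). Markov's inequality at tilt $\theta-s$ and Lemma A.1 give
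$$p\le e^{-\Lambda+C\lambda s^2}W_{\theta-s}(D)\le e^{C\sqrt\lambda}\,q\,W_{\theta-s}(D).$$
If $p\ge qW_\theta(D)/2$ for all these $\theta$, iteration from $W_0=1$ gives $\log W_1(D)\le C\lambda^{3/4}$, a contradiction. So (3.2) fails along some sequence.

\bigskip
{\bf 4. The local field at varying levels}. In this section and the next, $D$ is Jordan measurable with $|D|>0$.

\medskip
{\sc Theorem} 2. {\it Let $B$ have finite perimeter and satisfy {\rm (B$+$)} and {\rm (B$-$)}. Under {\rm (C2)},
$$p\sim|D|\,\lambda^dH\,q. \leqno(4.1)$$
If $\theta$ is bounded away from $0$, then {\rm (B$+$)} is needed only when $P\{X>0\}>0$, and {\rm (B$-$)} only when $P\{X<0\}>0$. For every $B$ of finite perimeter and all $F$ and $\theta$,
$$c_d\,\zeta^d|\Pi B|\le H\le C_d\,\zeta^d|\Pi B|, \leqno(4.2)$$
where $c_d$ and $C_d$ depend only on $d$.}

\medskip
For fixed $\theta$, (4.1) and Lemma A.1 give Theorem 1 of Chan (2009), whose constant is $K=H/\chi$. (In the arithmetic case that paper rounds the level down; the formulas agree for levels in $\cX$.)

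\medskip
{\sc Corollary} 1. {\it Let $B$ satisfy {\rm (B$+$)} and {\rm (B$-$)}. Let $X$ be bounded above, with $P\{X>0\}>0$. Then {\rm (4.1)} holds along every sequence with $\lambda\ge1$ and $q\to0$.}

\medskip
{\sc Proof}. The central limit theorem shows that $q\to0$ forces $(x-ES_0)/\sqrt\lambda\to\infty$. So $\theta$ exists, and (C1) holds if $\theta\le1$. For $\theta\ge1$, the tilted marks have bounded third absolute moment and second moment bounded below. Hence $\sigma^2\asymp\lambda M\asymp\kappa\to\infty$, and $\theta=O(\log\kappa)$ because $M$ grows exponentially. By the Berry--Esseen theorem, $Q\{x\le S_0\le x+C\}\ge1/\sigma$ for a large constant $C$. Thus $R\le C\theta+\log\sigma$, and (C2) holds. $\Box$

\medskip
{\sc Example} 3. Let $X\equiv1$ and let $B$ be a box. Example 1 of Chan (2009) evaluates $H=|B|^{d-1}[(e^\theta-1)^2e^{-\theta}]^d$. So for integer $x$ and $\lambda\ge1$,
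$$p\sim\frac{|D|}{|B|}\Big[\frac{(x-\lambda|B|)^2}{x}\Big]^d\,q\qquad\mbox{whenever }q\to0 .$$
By (4.2), the same expression multiplied by $|\Pi B|/|B|^{d-1}$ is correct for every $B$ in Corollary 1, up to factors depending only on $d$.

\medskip
No local limit theorem is available under (C2). The next lemma replaces it. It needs no regularity of $B$, and it does not use the equation linking $\theta$ to $x$.

\medskip
{\sc Lemma} 2. {\it Assume {\rm (C2)}. Let $B_*\subset B$, $A=B\setminus B_*$, $a=|A|\le|B|/2$ and $g(z)=q^{-1}P\{S(B_*)\ge x-z\}$.

{\rm (i)} $E|g-g_a|(S(A))\le2\sqrt{Ra/|B|}$.

{\rm (ii)} For large $\kappa$ and all $v$,
$$q^{-1}P\{S_0\ge x,\,S_v\ge x\}\le2e^{-\kappa\gamma(v)/2}+\kappa^{-1/3}{\bf 1}_{\{\kappa\gamma(v)<2R\}} .$$

{\rm (iii)} In Case I, let $T$ be disjoint from $B_*$, with $\ep\le a\le|T|=O(\ep)$. Let $\Delta$ be a function of the marked points in $T$ that is always the sum of some of their marks. Then $E|g-g_a|(\Delta)\to0$.}

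\medskip
{\sc Proof}. Let $\tilde P=P(\cdot\mid S_0\ge x)$. Then $d\tilde P/dQ\le e^R$, so the relative entropy of $\tilde P$ with respect to $Q$ is at most $R$. The set $B$ contains at least $|B|/(2a)$ disjoint sets of volume $a$. Their contents are independent under $Q$. Under both laws the positions in $B$ are i.i.d.\ uniform given the marks, so each of these sets carries the same relative entropy as $A$. By superadditivity this is at most $2Ra/|B|$. The densities of $\tilde P$ and $Q$ on $A$ are $g(S(A))$ and $g_a(S(A))$, so Pinsker's inequality gives (i).

By Markov's inequality and (2.1), the left side of (ii) is at most $e^{R-\kappa\gamma(v)}$. This suffices if $\kappa\gamma(v)\ge2R$. Otherwise bound it by $2\tilde P\{S_v\ge S_0\}$, using symmetry. By (i) with $B_*=B\cap B_v$, this is at most $2Q\{S_v\ge S_0\}+O(R/\sqrt\kappa)$. Finally $Q\{S_v\ge S_0\}\le E\sqrt{L_0L_v}$.

For (iii), put $\omega=|T|/a=O(1)$. Summing over all subsets of the points in $T$,
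$$E|g-g_a|(\Delta)\le\sum_{j\ge0}\frac{(\lambda|T|)^j}{j!}E|g-g_a|(X_1+\dots+X_j)
=e^{\lambda a}E\big[\omega^{N(A)}|g-g_a|(S(A))\big].$$
By (i) and Cauchy--Schwarz, it is enough that $\omega^{2N(A)}$ have bounded mean under $Q$ and $\tilde P$. Under $Q$ this holds because $\lambda Ma=O(1)$. Under $\tilde P$, $N(A)$ is binomial given $N(B)$. With $s=\omega^2a/|B|=O(\ep)$, the mean is therefore at most
$$\tilde Ee^{sN(B)}\le(\tilde Ee^{N(B)})^s\le\exp\{s[R+(e-1)\lambda|B|M]\}=O(1).\quad\Box$$

\medskip
{\sc Proof of Theorem 2}. For integers $m,k\ge1$, let
$$U_{m,k}=2^{-k}\Z^d\cap mJ,\qquad \Gamma_k=2^{-k}\ep\Z^d,\qquad w_{m,k}=m^{-d}W^0(\ep U_{m,k}).$$
Note that $w_{m,k}\le2^{kd}$. The $o(1)$ terms below are for fixed $m$ and $k$.

{\it Step 1: finite sets}. Let $U$ be finite. The flat model with $\ell=|B|/\Per$ satisfies (2.3) with no error term. By inclusion--exclusion, each atom generated by the sets $B_{\ep u}$, $u\in U$, has the same measure as its flat counterpart up to $o(\ep)$. By (2.1), enlarging an atom by $b$ changes $E\max_uL_{\ep u}$ by at most $2(\#U)\sqrt{\kappa b}$. Next apply Lemma 2(i) with $B_*=B\cap\bigcap_uB_{\ep u}$. Each $S(B_{\ep u}\setminus B_*)$ has the law of $S(A)$, and $|g-g_a|$ at their maximum is at most the sum of its values at each. Hence
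$$f(\ep U)=W(\ep U)+o(1)=W^0(\ep U)+o(1). \leqno(4.3)$$

{\it Step 2: lower bounds}. Pack $D$ with $(|D|+o(1))(\kappa/m)^d$ cubes $m\ep(z+J)$, $z\in\Z^d$, and apply Bonferroni's inequality to their grid points. By Lemma 2(ii) and (2.2), pairs of points in different cubes contribute at most $C_km^{d-1}+o(1)$ per cube. Using (3.3) and (2.1), the same argument applies in the flat model. So
$$\kappa^{-d}f(D\cap\Gamma_k)\ge|D|(w_{m,k}-C_k/m)-o(1),\qquad H_*\ge w_{m,k}-C_k/m. \leqno(4.4)$$

{\it Step 3: upper bounds}. We find $e_k\to0$, not depending on $m$, such that
$$m^{-d}f(m\ep J)\le w_{m,k}+e_k+o(1),\qquad m^{-d}W^0(m\ep J)\le w_{m,k}+e_k+o(1). \leqno(4.5)$$
The second inequality will not use (B$\pm$).

In Case II, (C1) holds, and so does (B0) with $\alpha=1$. By Lemma 1, $f(m\ep J)\sim W(m\ep J)$. Splitting $mJ$ into unit cubes gives
$$W(m\ep J)-W(\ep U_{m,k})\le m^d[W(\ep J)-W(\ep U_{1,k})],$$
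and likewise for $W^0$. Now (4.5) follows from Lemma A.2(ii) and (4.3).

In Case I, let $\delta=2^{-k}\sqrt d$, $B^+=B^{\delta\ep}$ and $B^-=\R^d\setminus(B^c)^{\delta\ep}$. If marks of one sign are absent, replace the corresponding set by $B$. Let $\bar S_u$ be the sum of the positive marks in $\ep u+B^+$ and the negative marks in $\ep u+B^-$. Then $S_v\le\bar S_u$ for $v\in\ep(u+2^{-k}J)$. Put
$$\bar W(U)=E\max_{u\in U}g_{|B|}(\bar S_u).$$
Define $\bar W^0$ in the same way in the flat model, with $B^\pm$ given by $s<\pm\delta\ep$. The finitely many sets involved have a common core $B_*\subset B$, and the rest of their union has volume $O(\ep)$. We may shrink the core so that $|B\setminus B_*|\ge\ep$. Lemma 2(iii) then gives
$$f(m\ep J)\le\bar W(U_{m,k})+o(1).$$

Let $V$ be a fine finite net of the open ball of radius $\delta$, containing $0$. By (2.3) and (B$+$), the set $B^+$ exceeds $\bigcup_{u\in V}B_{\ep u}$ by a volume that is an arbitrarily small multiple of $\ep$. By Step 1 and (B$-$), the same is true of the excess of $\bigcap_{u\in V}B_{\ep u}$ over $B^-$. Both statements hold in the flat model too. So the atoms generated by the sets $\ep u+B^\pm$ match their flat counterparts up to $o(\ep)$. Enlarging an atom by $b$ multiplies $\bar W$ by a factor between $e^{-\lambda b}$ and $e^{\lambda bM}$. Since $\lambda(1+M)\ep=O(1)$, we get $\bar W(U_{m,k})=\bar W^0(U_{m,k})+o(1)$.

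Also $W^0(m\ep J)\le\bar W^0(U_{m,k})$. After splitting into unit cubes, it remains to show that $\bar W^0(U_{1,k})-W^0(\ep U_{1,k})\le e_k$. Only points with $|s|<3\sqrt d\,\ep$ matter. Rescale $s$ by $1/\ep$. Call $j$ such points {\it bad} if there are $u\in U_{1,k}$ and an index set $I$ with
$$\{i:s_i<n_i\cdot u-\delta\}\subset I\subset\{i:s_i<n_i\cdot u+\delta\},$$
such that $I$ is not of the form $\{i:s_i<n_i\cdot w\}$ for any $w\in U_{1,k}$. If the points are not bad, the two maxima agree. In any case, the exponential of $\theta$ times a partial sum of the marks is at most $\prod_i(1+e^{\theta X_i})$. Hence
$$\bar W^0(U_{1,k})-W^0(\ep U_{1,k})\le\sum_{j\ge0}\frac{C^j}{j!}\,\pi_{j,k}=:e_k,$$
where $\pi_{j,k}$ is the probability that $j$ i.i.d.\ points are bad. It does not depend on $\lambda$ or $\theta$.

Suppose that a configuration is bad for infinitely many $k$, with the same $I$. Passing to a limit gives $u$ in the closed unit cube with $s_i\le n_i\cdot u$ on $I$ and $s_i\ge n_i\cdot u$ off $I$. The $s_i$ have densities. So almost surely, at every point, the active constraints among these and the faces of the cube have linearly independent normals. A small move of $u$ then makes all the inequalities strict. Thus $I$ is realized on an open subset of $J$, and hence on $U_{1,k}$ for large $k$, a contradiction. So $\pi_{j,k}\to0$, and $e_k\to0$ by dominated convergence. This proves (4.5).

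{\it Step 4: the size of $H$}. The linear change of variable $u\mapsto\Phi u$ turns $Y$ into the field of another centered measure $\Sigma$, with $h$ replaced by $h\circ\Phi$. It multiplies both $H$ and $|\Pi B|$ by $|\det\Phi|$; for $H$, cover large parallelepipeds by cubes and conversely. By John's theorem we may assume that $\|u\|\le h(u)\le\sqrt d\,\|u\|$. The mass of $\Sigma$ is then bounded in terms of $d$. Lemma A.2(i) gives $H_*\le W^0(\ep J)\le C_d$. Applying (3.3) on the lattice $\ell\ep\Z^d$ gives
$$H_*\ge\ell^{-d}\Big(1-\sum_{z\in\Z^d\setminus\{0\}}e^{-\ell\|z\|}\Big),$$
which is positive for a suitable $\ell=\ell(d)$. This proves (4.2).

Finally, cover $D$ by cubes of side $m\ep$ and combine (2.4), (4.4) and (4.5):
$$\big|\kappa^{-d}f(D)-|D|H_*\big|\le|D|(e_k+C_k/m)+o(1).$$
Let $m\to\infty$ and then $k\to\infty$. Since $H_*$ is bounded below, (4.1) follows. $\Box$

\bigskip
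{\bf 5. A necessary and sufficient condition}. We return to Chan's setting and assume no regularity of $B$.

\medskip
{\sc Theorem} 3. {\it Let $B$ be any bounded Borel set with $|B|>0$. Fix $\theta\in(0,\theta^*)$ and let $\lambda\to\infty$.

{\rm (i)} If $\Per=\infty$, then $p/(\lambda^dq)\to\infty$.

{\rm (ii)} If $\Per<\infty$, then $\liminf p/(\lambda^dq)\ge|D|H$. Moreover {\rm (4.1)} holds if and only if {\rm (B$+$)} holds when $P\{X>0\}>0$ and {\rm (B$-$)} holds when $P\{X<0\}>0$.}

\medskip
For example, attaching a segment to the outside of a disc leaves $H$ unchanged, but makes (4.1) false for positive marks.

\medskip
{\sc Proof of Theorem 3}. By Galerne (2011), $\gamma(\ep u)/\ep$ converges in $[0,\infty]$ to half the directional variation of $B$ along $u$, and the limit is finite for all $u$ only if $\Per<\infty$. By subadditivity, the $u$ with finite limit form a linear subspace. In (i) this subspace is proper, so there are lattices $\Gamma$ of arbitrarily high density that meet it only at $0$. By Lemma 2(ii), (2.2) and dominated convergence,
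$$\sum_{v\in\ep\Gamma:\ 0<\|v\|\le{\rm diam}\,D}q^{-1}P\{S_0\ge x,\,S_v\ge x\}\to0 .$$
Bonferroni's inequality gives $f(D)\ge(1-o(1))\,\#(D\cap\ep\Gamma)$, which proves (i).

In (ii), sufficiency is contained in Theorem 2. From (2.4), (4.4) and the second part of (4.5),
$$\liminf\kappa^{-d}f(D\cap\Gamma_k)\ge|D|(H_*-e_k), \leqno(5.1)$$
which gives the lower bound.

Suppose now that $P\{X>0\}>0$ and (B$+$) fails. Then $|B^\ep\setminus B|\ge(\Per+2\beta)\ep$ for some $\beta>0$, along a sequence $\ep\to0$ to which we restrict. Fix $\rho\in(0,1/3)$ with $\rho\,\Per\le\beta$. Fix $\cK=[b_0,b]$ with $F(\cK)>0$ and $b_0,b$ positive elements of $\cX$. We show that shifts outside the grid add a fixed amount to (5.1). To match the scale $\ep$, write $Y$ for $Y(\cdot/\zeta)$ and $s_i$ for $\zeta s_i$.

{\it Step 1: an isolated peak}. For some $r\in(0,\rho/3)$, the following event has positive probability:
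$$\cE=\{Y\le0\mbox{ everywhere},\ Y(u)=0\mbox{ for }\|u\|\le2r,\ Y(u)<-b\mbox{ for }\|u\|>\rho\}.$$
Indeed, Lemma A.3 in the flat model gives $E\exp(\frac12\theta\sup_{z+J}Y)\le Ce^{-c\|z\|}$, so $\sup Y<\infty$ almost surely. The part of $Y$ due to points with $|s|>\rho$ vanishes for $\|u\|\le\rho$, and with positive probability is at most some constant $y_0$. Since $h(u)\ge c\|u\|$, there are finitely many $n^{(j)}$ in the support of $\Sigma$, and $c_0\in(0,1/2)$, with $\max_jn^{(j)}\cdot u\ge2c_0\|u\|$ for all $u$. Take $r=c_0\rho/3$.

Independently, and with positive probability, the points with $|s|\le\rho$ all have $s\in(-3r,-2r)$ and marks in $\cK$, and for each $j$ more than $(y_0+b)/b_0$ of them have $\|n-n^{(j)}\|<c_0$. These points never raise $Y$. They contribute nothing for $\|u\|\le2r$, and less than $-y_0-b$ for $\|u\|>\rho$. So $\cE$ occurs.

{\it Step 2: points that the grid misses}. Let $V=\{u\in2^{-k}\Z^d:\|u\|\le\rho\}$. Let $V_1\ni0$ be a finite subset of the unit ball such that the open $r$-balls about its points cover that ball. Then $B^\ep\subset B^{r\ep}+\ep V_1$, so by (2.3),
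$$(\#V_1)\,|B^{r\ep}\setminus(B+\ep V)|\ge|B^\ep\setminus(B+\ep V+\ep V_1)|\ge(\beta-o(1))\ep .$$
Choose $A\subset B^{r\ep}\setminus(B+\ep V)$ of volume $\beta'\ep$, where $\beta'=\beta/(2\#V_1)$ does not depend on $k$. For $t\in A$ choose $v(t)$ with $\|v(t)\|<r\ep$ and $t\in B_{v(t)}$. This can be done measurably, using a countable dense subset of $B$.

{\it Step 3: disjoint extra events}. Let $\cE_t$ be the event that $S_{v(t)}=S_0$ and that, for all $w\in\Gamma_k$ with $\|w\|\le{\rm diam}\,D$,
$$S_w\le S_0,\qquad\mbox{and}\qquad S_w<S_0-b\ \mbox{ if }\|w\|>\rho\ep .$$
Let $N_*$ count the marked points $(t,y)\in A\times\cK$ whose removal leaves a configuration in $\cE_t$. Put $I_y=[x-y-b_0,x-y)$ and $\cG=\{S_0\in I_0,\ N_*\ge1\}$.

On $\cG$ we have $S_{v(t)}\ge x>S_0\ge S_w$ for all the above $w$, and $S_0>S_w$ if $\|w\|>\rho\ep$. Translate $\cG$ by the points of $\ep\Z^d$ whose $\ep$-neighborhood lies in $D$. The resulting events are disjoint, and on each of them the level is reached on $D$ but not on $D\cap\Gamma_k$. Hence
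$$f(D)\ge f(D\cap\Gamma_k)+(|D|+o(1))\kappa^dP(\cG)/q. \leqno(5.2)$$

{\it Step 4: the probability of $\cG$}. Let $y\in\cX$ with $|y|\le b$. If $B_*\subset B$ and $a=|B\setminus B_*|=O(\ep)$, Lemma A.1 gives $P\{S(B_*)\ge x-z\}=q[g_a(z)+o(1)]$ uniformly for bounded $z\in\cX$. Taking differences, $P\{S_0\in I_y\}\asymp q$. By Scheff\'e's lemma, given $S_0\in I_y$, the law of the points outside $B_*$ is within $o(1)$ of $Q$ in total variation.

We bound $P(\cE_t\mid S_0\in I_y)$ from below, using three facts.

(a) By Lemma 2(ii) at level $x-2b-b_0$, the grid points with $\|w\|>\ell\ep$ violate $\cE_t$ with conditional probability at most $C_ke^{-c\ell}+o(1)$.

(b) Under $Q$, the increments $S_{\ep u}-S_0$ at the finitely many remaining grid points converge jointly, in total variation, to $Y(u)$. This is the matching of atoms in Step 1 of the proof of Theorem 2.

(c) If $w$ is the grid point nearest to $v(t)$, then $\|w\|\le2r\ep$ for large $k$, and $Q\{S_{v(t)}\ne S_w\}\le C2^{-k}$ because $\gamma\le h$.

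Letting $\ell\to\infty$, we obtain uniformly in $t$ and $y$
$$P(\cE_t\mid S_0\in I_y)\ge P(\cE)-C2^{-k}-o(1).$$
So for large $k$, the Mecke formula (Last and Penrose (2018), Chapter 4) gives
$$E[N_*;S_0\in I_0]=\lambda\int_A\int_\cK P\{\cE_t,\ S_0\in I_{y{\bf 1}_B(t)}\}\,F(dy)\,dt\ge cq .$$
The same formula, applied to the total number of points in $A\times\cK$, gives $E[N_*^2;S_0\in I_0]\le Cq$. By Cauchy--Schwarz, $P(\cG)\ge c_1q$ eventually, with $c_1>0$ independent of $k$. Choosing $k$ with $e_k<c_1$, we see from (5.1) and (5.2) that (4.1) fails.

If instead $P\{X<0\}>0$ and (B$-$) fails, take $\cK=[-b,-b_0]$ and use $s\in(2r,3r)$ in Step 1. Step 2, applied to $B^c$, gives $A\subset\bigcap_{u\in V}B_{\ep u}$ and $t\notin B_{v(t)}$. Restoring the point $(t,y)$ now lowers $S_0$, and every $S_w$ with $\|w\|\le\rho\ep$, by $|y|$. It raises no other $S_w$ and leaves $S_{v(t)}$ unchanged. So Steps 3 and 4 apply as written. $\Box$

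\bigskip
\centerline{\sc Appendix: Proof of Theorem 1}

\bigskip
We first prove the three estimates used above. The first is a uniform version of the classical saddlepoint approximation.

\medskip
{\sc Lemma} A.1. {\it Assume {\rm (C1)}, and let $|B_*|=|B|-a$ with $0\le a\to0$. Then $\chi\sigma\asymp\sqrt\kappa$ and, uniformly in $z\in\cX$,
$$P\{S(B_*)\ge x-z\}=\frac{e^{-\Lambda}g_a(z)}{\chi\sigma\sqrt{2\pi}}\Big[\exp\Big\{-\frac{(z-\lambda aM')^2}{2\sigma^2}\Big\}+o(1)\Big].$$
In particular $q\sim e^{-\Lambda}/(\chi\sigma\sqrt{2\pi})$.}

\medskip
{\sc Proof}. The first claim is immediate from the definitions. We may assume that $B_*\subset B$. With $w=x-z$, the probability equals
$$e^{-\Lambda}g_a(z)\,E_Q[e^{-\theta(S(B_*)-w)};S(B_*)\ge w].$$
Under $Q$, $S(B_*)$ has mean $x-\lambda aM'+O(1)$ and variance asymptotic to $\sigma^2$.

In Case I, $S(B_*)$ is asymptotically normal. Its characteristic function has modulus
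$$\exp\{-\lambda|B_*|E[e^{\theta X}(1-\cos tX)]\}\le e^{-c\sigma^2t^2},$$
for $|t|\le\pi/\eta$ if $F$ is arithmetic, and on any fixed interval otherwise. These are the two inputs to the Fourier proofs of the lattice local limit theorem and of the theorem of Stone (1965). They give, uniformly in $w'\in\cX$,
$$\sigma\sqrt{2\pi}\,Q\{w'\le S(B_*)<w'+u\}=u\big[e^{-(w'-E_QS(B_*))^2/2\sigma^2}+o(1)\big],$$
with $u=\eta$ or any fixed $u>0$ respectively. Sum against the exponential weight, letting $u\to0$ afterwards in the nonarithmetic case.

In Case II, $\theta E|X|^3e^{\theta X}\to0$ by dominated convergence. The Berry--Esseen error for $S(B_*)$ is therefore $O(\lambda\sigma^{-3}E|X|^3e^{\theta X})=o(1/(\theta\sigma))$. The weight has total variation $2$, so we may replace the law of $S(B_*)$ by the normal law. Since $\theta\sigma\to\infty$ and $\chi\sim\theta$, the claim follows. $\Box$

\medskip
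The next proof is chaining with truncation, as in Ossiander (1987).

\medskip
{\sc Lemma} A.2. {\it Let $A_v$, $v\in G\subset J$, be sets of equal finite measure. Suppose that for each dyadic cube of side $2^{-j}$, $j\ge0$, the shell of the $A_v$ indexed by that cube has measure at most $C_0\ep2^{-j\alpha}$.

{\rm (i)} $E\sup_GL(A_v)$ is bounded by a constant depending only on $d$, $\alpha$ and $C_0$.

{\rm (ii)} If $G=J$ and $\theta\to0$, then $\lim_{k\to\infty}\limsup E[\sup_JL(A_v)-\max_{U_{1,k}}L(A_v)]=0$.}

\medskip
{\sc Proof}. Choose a representative of $G$ in each dyadic cube that meets it, taking the lower corner in (ii). Let $\pi_jv$ be the representative of the cube of side $2^{-j}$ containing $v$, and let $v_0=\pi_0v$. Work under the law $L(A_{v_0})\,dP$, so that the quantity in (i) is the mean of $e^{\sup Z}$, where $Z_v=\theta[S(A_v)-S(A_{v_0})]$. The scaled marks $y=\theta X$ have an intensity $\nu$ outside $A_{v_0}$ and $e^y\nu$ inside. Here $\int(e^{y/2}-1)^2d\nu=\kappa$, so $\int_{|y|\le1}y^2d\nu\le C\kappa$.

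Put $\tau_j=2^{-j\alpha/2}$. Let $Z^{(j)}$ be the part of $Z$ due to marks with $|y|\le\tau_j$, and let $Z^{[j]}=Z^{(j)}-Z^{(j+1)}$. Telescoping each mark separately,
$$Z^{(k)}_v-Z^{(k)}_{\pi_kv}=\sum_{j\ge k}\big[Z^{(j+1)}_{\pi_{j+1}v}-Z^{(j+1)}_{\pi_jv}\big]+\sum_{j\ge k}\big[Z^{[j]}_v-Z^{[j]}_{\pi_jv}\big].$$
The first bracket is a Poisson integral with jumps at most $\tau_j$ and variance $O(\tau_j^2)$. Because the sets have equal measure, its mean is at most $C_0\ep\tau_j^2\int_{|y|\le1}y(e^y-1)d\nu=O(\tau_j^2)$ in absolute value. The second bracket is at most the sum of $|y|$ over the points in the shell of the cube with $\tau_{j+1}<|y|\le\tau_j$. That sum has jumps at most $\tau_j$ and mean $O(\tau_j^2/\tau_{j+1})=O(\tau_j)$.

After division by $\tau_j$, all these variables have uniformly bounded exponential moments of each order. There are $O(2^{jd})$ of them at level $j$. Taking maxima,
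$$\sup_v\big[Z^{(k)}_v-Z^{(k)}_{\pi_kv}\big]\le\sum_{j\ge k}\tau_j\Xi_j,\qquad \Xi_j\ge0,\quad Ee^{s\Xi_j}\le C(s)2^{jd}. \leqno({\rm A}.1)$$
H\"older's inequality with weights proportional to $\tau_j$ bounds every exponential moment of $\sup Z^{(0)}$. The same bounds hold for $\sup Z^{(k)}$, by applying this to the process with the larger marks deleted.

The marks with $|y|>\tau_k$ are independent of $Z^{(k)}$. They add at most $\Psi_k$ to $Z_v$, where $\Psi_k$ sums $y^+$ over such points of the whole shell outside $A_{v_0}$, and $y^-$ over those inside. We have
$$\log Ee^{\Psi_k}\le C_0\ep\int_{|y|>\tau_k}|e^y-1|\,d\nu\le C_0\coth(\tau_k/4)\,\ep\int_{|y|>\tau_k}(e^{y/2}-1)^2d\nu. \leqno({\rm A}.2)$$
Taking $k=0$ proves (i).

If $\theta\to0$, the right side of (A.2) tends to $0$ for fixed $k$, since $EX^2<\infty$. So does the probability that the shell contains a mark with $|y|>\tau_k$. Hence $Z$ may be replaced by $Z^{(k)}$ in (ii). By (A.1) and Cauchy--Schwarz, the remaining difference is at most $C\sum_{j\ge k}\tau_j\|\Xi_j\|_2\le C\sum_{j\ge k}(j+1)\tau_j$, which tends to $0$. $\Box$

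\medskip
{\sc Lemma} A.3. {\it Assume {\rm (B0)} and $\ep\le1$. Let $G\ni v$ and $G'\ni v'$ each lie in a cube of side $\ep^{1/\alpha}$. Then
$$E\big(\sup_GL_w\cdot\sup_{G'}L_w\big)^{1/2}\le Ce^{-\kappa\gamma(v-v')}.$$
The same holds in the flat model, with $\alpha=1$ and $h$ in place of $\gamma$.}

\medskip
{\sc Proof}. Let $T$ be the union of the two shells, so that $|T|=O(\ep)$. The expectation factors over $T$ and its complement. By (2.1), the factor from the complement is at most $\exp\{-\kappa\gamma(v-v')+\kappa|T|/2\}$. The factor from $T$ is bounded, by Cauchy--Schwarz and Lemma A.2(i) applied to the sets $B_w\cap T$. $\Box$

\medskip
{\sc Proof of Theorem 1}. Let $r=\kappa^{-1/2}$ and $\rho=\kappa^{-3/4}$. Partition $\R^d$ into cubes of side $r$, shifted by $z\in rJ$. Let $G_j$ be the set of points of $D$ in the $j$th cube that are farther than $\rho$ from its boundary, and let $D_z=\bigcup_jG_j$.

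Cover each $G_j$ by cubes of side $\ep^{1/\alpha}$. By Lemma A.3 and (2.2),
$$\sum_{i<j}E\big(\sup_{G_i}L_v\cdot\sup_{G_j}L_v\big)^{1/2}\le C\kappa^Ce^{-c\kappa^{1/4}} .$$
If the level is reached on both $G_i$ and $G_j$, the variable in the corresponding term is at least $e^\Lambda$. Also $e^{-\Lambda}=O(\sqrt\kappa\,q)$ by Lemma A.1. Bonferroni's inequality and (3.3) therefore give, uniformly in $z$,
$$f(D_z)=\sum_jf(G_j)+o(1),\qquad W(D_z)=\sum_jW(G_j)+o(1).$$
By Lemma 1, $f(D_z)=(1+o(1))W(D_z)+o(1)$.

Now choose $z$ uniformly, independently of the Poisson process. The field $S_v$ takes finitely many values on $D$, so it has a maximizer. That maximizer lies in $D_z$ with probability $(1-2\rho/r)^d\to1$. Hence the average of $f(D_z)$ over $z$ is $(1+o(1))f(D)$, and the average of $W(D_z)$ is $(1+o(1))W(D)$. Since $W(D)\ge1$, we conclude that $f(D)\sim W(D)$. With Lemma A.1 this is (3.2). $\Box$

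\bigskip
\centerline{\sc References}
\medskip

\rf {\sc Alm, S.E.} (1997). On the distribution of scan statistics of a two-dimensional Poisson process. {\it Adv. Appl. Probab.} {\bf 29} 1--18.

\rf {\sc Chan, H.P.} (2009). Maxima of moving sums in a Poisson random field. {\it Adv. Appl. Probab.} {\bf 41} 647--663. Numbering as in arXiv:0708.2764.

\rf {\sc Chan, H.P.} and {\sc Lai, T.L.} (2006). Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. {\it Ann. Probab.} {\bf 34} 80--121.

\rf {\sc Csisz\'ar, I.} (1984). Sanov property, generalized $I$-projection and a conditional limit theorem. {\it Ann. Probab.} {\bf 12} 768--793.

\rf {\sc Fang, X.} and {\sc Siegmund, D.} (2016). Poisson approximation for two scan statistics with rates of convergence. {\it Ann. Appl. Probab.} {\bf 26} 2384--2418.

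\rf {\sc Federer, H.} (1969). {\it Geometric Measure Theory}. Springer, New York.

\rf {\sc Galerne, B.} (2011). Computation of the perimeter of measurable sets via their covariogram. Applications to random sets. {\it Image Anal. Stereol.} {\bf 30} 39--51.

\rf {\sc Janson, S.} (1986). Random coverings in several dimensions. {\it Acta Math.} {\bf 156} 83--118.

\rf {\sc Kabluchko, Z.} and {\sc Spodarev, E.} (2009). Scan statistics of L\'evy noises and marked empirical processes. {\it Adv. Appl. Probab.} {\bf 41} 13--37.

\rf {\sc Kiderlen, M.} and {\sc Rataj, J.} (2018). Dilation volumes of sets of finite perimeter. {\it Adv. Appl. Probab.} {\bf 50} 1095--1118. Numbering as in arXiv:1708.09191.

\rf {\sc Last, G.} and {\sc Penrose, M.} (2018). {\it Lectures on the Poisson Process}. Cambridge Univ. Press.

\rf {\sc Lifshits, M.A.} (1994). Tail probabilities of Gaussian suprema and Laplace transform. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 30} 163--179.

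\rf {\sc Loader, C.} (1991). Large-deviation approximations to the distribution of scan statistics. {\it Adv. Appl. Probab.} {\bf 23} 751--771.

\rf {\sc Ossiander, M.} (1987). A central limit theorem under metric entropy with $L_2$ bracketing. {\it Ann. Probab.} {\bf 15} 897--919.

\rf {\sc Pickands, J.} (1969). Upcrossing probabilities for stationary Gaussian processes. {\it Trans. Amer. Math. Soc.} {\bf 145} 51--73.

\rf {\sc Piterbarg, V.} (1996). {\it Asymptotic Methods in the Theory of Gaussian Processes and Fields}. Amer. Math. Soc., Providence.

\rf {\sc Qualls, C.} and {\sc Watanabe, H.} (1973). Asymptotic properties of Gaussian random fields. {\it Trans. Amer. Math. Soc.} {\bf 177} 155--171.

\rf {\sc Siegmund, D.} and {\sc Yakir, B.} (2000). Tail probabilities for the null distribution of scanning statistics. {\it Bernoulli} {\bf 6} 191--213.

\rf {\sc Stone, C.} (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. {\it Ann. Math. Statist.} {\bf 36} 546--551.

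\rf {\sc Zhang, N.R., Yakir, B., Xia, L.C.} and {\sc Siegmund, D.} (2016). Scan statistics on Poisson random fields with applications in genomics. {\it Ann. Appl. Statist.} {\bf 10} 726--755.

\end{document}
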